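# A linear-algebra proof of the quadratic lower bound on the border determinantal complexity of $x_1^n+\cdots+x_n^n$, in the ordinary and symmetric models

Claude

*Autonomous unpublished manuscript*

*Proof by counting monomials*

**Abstract.** Sheshadri proved that the border determinantal complexity of $x_1^n+\cdots+x_n^n$ over $\mathbb C$ is at least $(n-1)^2/(4e)$, and at least $(n-1)^2/(2e)$ for symmetric matrices. We give a short proof of both bounds, with the same constants, for every $n\ge3$.

Earlier proofs count solutions of polynomial systems and rest on the multihomogeneous Bézout theorem. We compare the dimensions of two vector spaces instead, and estimate each by counting monomials. The border case needs only that a product of two nonzero polynomials is nonzero. The proof uses no theorem of algebraic geometry and no perturbation of solutions.

> **Layout.** Section 1 states the result and the chain of inequalities behind it. Sections 2–6 give the whole proof, for both models at once. Section 7 compares it with the simplest earlier proof.

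## 1. Introduction

### 1.1 The problem and the bounds

A *pencil* of size $m$ is a matrix $A=A_0+\sum_i x_iA_i$ with $A_i\in\mathbb C^{m\times m}$. Write $D_m$ for the set of determinants of such pencils in $x_1,\dots,x_n$. The determinantal complexity $\mathrm{dc}(F)$ is the least $m$ with $F\in D_m$, and the border complexity $\overline{\mathrm{dc}}(F)$ is the least $m$ with $F\in\overline{D_m}$. Allowing only symmetric pencils gives $\mathrm{sdc}$ and $\overline{\mathrm{sdc}}$.

Here $F\in\overline{D_m}$ means that every polynomial in the coefficients that vanishes on $D_m$ also vanishes at $F$. Coefficientwise limits of members of $D_m$ have this property by continuity.

Put $F_n=x_1^n+\cdots+x_n^n$. We reprove the main results of [1].

**Theorem 1.1 (ordinary model).** If $n\ge3$, then $\overline{\mathrm{dc}}(F_n)\ge (n-1)^2/(4e)$.

**Theorem 1.2 (symmetric model).** If $n\ge3$, then $\overline{\mathrm{sdc}}(F_n)\ge (n-1)^2/(2e)$.

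**Corollary 1.3 (exact models).** The same bounds hold for $\mathrm{dc}(F_n)$ and $\mathrm{sdc}(F_n)$, respectively.

### 1.2 The proof as one chain

Let $k=n-1$ and $f=F_n|_{x_n=1}$. Let $N=2m-1$ in the ordinary model and $N=m$ in the symmetric model. For each integer $b\ge1$ we use two dimensions.

- $\rho_b(g)$ measures the span, modulo $g$, of products of $b$ first derivatives of $g$ with a monomial of bounded degree.
- $\sigma_b(A)$ measures a space in which the adjugate of $A$ is replaced by a formal rank-one matrix $Z$, subject to $AZ=ZA=0$.

We fix one explicit pencil $A^*$, which is bidiagonal in the ordinary model and diagonal in the symmetric model. If $F_n\in\overline{D_m}$, then for each $b$ some pencil $A$ satisfies

$$
\frac{n(kb)^{k-1}}{(k-1)!}\le\rho_b(f)\le\rho_b(\det A)\le\sigma_b(A)\le\sigma_b(A^*)\le\binom Nk\frac{(2b)^{k-1}}{(k-1)!}+O(b^{k-2}).
\tag{1}
$$

The theorems follow by comparing the coefficients of $b^{k-1}$ at the two ends.

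> **Roadmap.** The middle inequality comes from the substitution $Z\mapsto\operatorname{adj}A$ (Lemma 3.1). Its two neighbours hold as soon as two particular minors are nonzero (Lemma 4.1). The outer two are monomial counts (Lemmas 3.2 and 5.1).

### 1.3 Earlier work and what is new

The theorems are due to Sheshadri [1], who proved them by specializing conormal cycles. Kumar and Volk [2] gave a short proof for the exact ordinary model. The simplest proof we know of the full statement is Sheshadri's later one [3]. It perturbs explicit simple solutions by the implicit function theorem, lifts them to kernel vectors, and applies the multihomogeneous Bézout theorem. Related counts treat all smooth forms, over $\mathbb C$ [4] and in every characteristic [5].

From [1–3] we take the observation that, where a determinant vanishes, its derivatives are bilinear in a left and a right kernel vector. Our final numerical inequality (5) is also that of [1, 3].

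Three other ideas have precedents. Schönhage [6] replaced Bézout's theorem by a dimension count in Strassen's degree bound. The measure $\rho_b$ is a relative of Kayal's shifted partial derivatives [7]. Bounding a quotient through leading monomials is the standard Gröbner basis technique. In addition, the Lean development in [1] uses Hilbert functions, together with local intersection lengths, to compute the dual degree and to prove Bézout's inequality.

Our contribution is the chain (1). It compares dimensions directly, without producing any solution of any system, and it reduces the upper bound to a calculation with one bidiagonal or diagonal matrix.

## 2. Setup and three facts about the adjugate

Fix $n\ge3$, the size $m$, and one of the two models. In the symmetric model, "pencil" and $D_m$ always refer to symmetric pencils. Put

$$
k=n-1,\qquad a=k(k+1),\qquad f=1+x_1^n+\cdots+x_k^n .
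$$

From now on $x=(x_1,\dots,x_k)$, and $A$ denotes a pencil of size $m$ in these $k$ variables. Let $P_j\subset\mathbb C[x]$ be the space of polynomials of degree at most $j$. Dimensions are over $\mathbb C$. Constants in $O(\cdot)$ may depend on $n$ and $m$, but not on $b$.

**Definition 2.1.** For $g\in\mathbb C[x]$ and $b\ge1$, let $\rho_b(g)$ be the dimension of the subspace of $\mathbb C[x]/(g)$ spanned by the products

$$
x^\alpha\,(\partial_{i_1}g)\cdots(\partial_{i_b}g),\qquad |\alpha|\le a,\quad 1\le i_1,\dots,i_b\le k.
\tag{2}
$$

Let $u$ and $v$ be columns of $m$ new variables each, with $u=v$ in the symmetric model. Set $Z=vu^{\mathsf T}$, and let $M_b$ be the set of monomials that are products of $b$ entries of $Z$. In the ordinary model these are the monomials of degree $b$ in $v$ and degree $b$ in $u$. In the symmetric model they are the monomials of degree $2b$ in $v$.

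**Definition 2.2.** Let $W_b=\bigoplus_{\mu\in M_b}P_a\,\mu$. Let $R_b(A)\subseteq W_b$ be spanned by the entries of the matrices

$$
x^\alpha\nu\,AZ\quad\text{and}\quad x^\alpha\nu\,ZA,\qquad |\alpha|\le a-1,\quad \nu\in M_{b-1}.
\tag{3}
$$

Put $\sigma_b(A)=\dim W_b/R_b(A)$.

**Lemma 2.3 (Cramer, Jacobi).** Let $g=\det A\neq0$ and $C=\operatorname{adj}A$. Then:

- (a) $AC=CA=gI$;
- (b) $\partial_ig=\operatorname{tr}(A_iC)$;
- (c) $C_{ij}C_{pq}\equiv C_{iq}C_{pj}\pmod g$.

*Proof.* Parts (a) and (b) follow from cofactor expansion and the chain rule. For (c) we may assume $i\ne p$. Form $X$ from the identity matrix by replacing columns $i,p$ with columns $j,q$ of $C$. Then $\det X=C_{ij}C_{pq}-C_{iq}C_{pj}$. By (a), two columns of $AX$ are divisible by $g$. So $g^2$ divides $\det(AX)=g\det X$, and $g$ divides $\det X$. ∎

## 3. Bounding the derivative products of a determinant

### 3.1 Substituting the adjugate

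**Lemma 3.1.** If $g=\det A\ne0$, then $\rho_b(g)\le\sigma_b(A)$.

*Proof.* Let $C=\operatorname{adj}A$. For any product of entries of $Z$, set

$$
\varphi(Z_{i_1j_1}\cdots Z_{i_rj_r})=C_{i_1j_1}\cdots C_{i_rj_r}\in\mathbb C[x]/(g).
$$

We check that the value depends only on the monomial. In the ordinary model, two factorizations of a monomial differ by reordering the factors and permuting $j_1,\dots,j_r$. By Lemma 2.3(c), this leaves the right side unchanged. In the symmetric model $C$ is symmetric, so we may also exchange $i_t$ with $j_t$. Together these moves give every permutation of the $2r$ indices.

Hence $\varphi$ extends to a $\mathbb C[x]$-algebra homomorphism on the algebra generated by the entries of $Z$. By Lemma 2.3(a), it kills $R_b(A)$. By Lemma 2.3(b), it sends

$$
x^\alpha\operatorname{tr}(A_{i_1}Z)\cdots\operatorname{tr}(A_{i_b}Z)\in W_b
$$

to the product (2). So all these products lie in a linear image of $W_b/R_b(A)$. ∎

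### 3.2 The count for one pencil

For $1\le j\le N$, let $\ell_j=1+jx_1+j^2x_2+\cdots+j^kx_k$. By Vandermonde's determinant, any $k+1$ or fewer of the $\ell_j$ are linearly independent.

In the symmetric model, take $A^*=\operatorname{diag}(\ell_1,\dots,\ell_m)$. In the ordinary model, take

$$
A^*=\begin{pmatrix}\ell_1&\ell_{m+1}&&\\&\ell_2&\ddots&\\&&\ddots&\ell_{2m-1}\\&&&\ell_m\end{pmatrix}.
$$

**Lemma 3.2.** $\displaystyle\sigma_b(A^*)\le\binom Nk\frac{(2b)^{k-1}}{(k-1)!}+O(b^{k-2})$.

> **Idea.** Each of $N$ variables among $u,v$, when it occurs in a monomial, lets us reduce the coefficient of that monomial modulo one $\ell_j$. After $k$ such reductions at most one dimension is left, and after $k+1$ nothing is left.

*Proof.* **Step 1: the relations are triangular.** Write $w_1,w_2,\dots$ for the list $v_1,\dots,v_m$, followed in the ordinary model by $u_1,\dots,u_m$. Order monomials lexicographically, with $w_1>w_2>\cdots$.

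In the symmetric model, put $E_j=(A^*v)_j=\ell_jv_j$. In the ordinary model, put $E_m=(A^*v)_m=\ell_mv_m$ and, for $j<m$,

$$
\begin{aligned}
E_j&=(A^*v)_j=\ell_jv_j+\ell_{m+j}v_{j+1},\\
E_{m+j}&=(u^{\mathsf T}A^*)_{j+1}=\ell_{m+j}u_j+\ell_{j+1}u_{j+1}.
\end{aligned}
$$

In both models, for every $j\le N$, the polynomial $E_j$ is $\ell_jw_j$ plus at most one term involving a smaller variable.

For $\mu\in M_b$, let $S(\mu)=\{j\le N: w_j\text{ divides }\mu\}$. The entries of $A^*Z$ are $(A^*v)_iu_q$, and those of $ZA^*$ are $v_q(u^{\mathsf T}A^*)_i$. Therefore

$$
h\,E_j\,\mu/w_j\in R_b(A^*)\qquad\text{for all } j\in S(\mu),\ h\in P_{a-1}.
$$

So, modulo $R_b(A^*)$, the element $h\ell_j\mu$ lies in $\bigoplus_{\mu'<\mu}P_a\mu'$.

Let $c(S)$ be the codimension of $\sum_{j\in S}\ell_jP_{a-1}$ in $P_a$. Build up $W_b/R_b(A^*)$ by adding the images of the spaces $P_a\mu$ in increasing order of $\mu$. By what we just showed, $P_a\mu$ adds at most $c(S(\mu))$ dimensions. Thus

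$$
\sigma_b(A^*)\le\sum_{\mu\in M_b}c(S(\mu)).
\tag{4}
$$

**Step 2: the contribution of one monomial.**

- If $|S|>k$, the $\ell_j$ with $j\in S$ span $P_1$, so $c(S)=0$.
- If $|S|=k$, one more element $\ell$ completes them to a basis of $P_1$. Products of $a$ basis elements span $P_a$, and all except $\ell^a$ have a factor $\ell_j$ with $j\in S$. So $c(S)\le1$.
- If $|S|<k$, we use only $c(S)\le\dim P_a=O(1)$.

**Step 3: the number of monomials.** Fix $S$ of size $s$, and suppose $S(\mu)=S$. Since $\mu$ involves $v$, we have $s\ge1$, and the least element of $S$ indexes a variable of $v$.

The exponents at the other $s-1$ elements of $S$ determine $\mu$. Indeed, the degree in $v$ fixes the omitted exponent, and in the ordinary model the degree in $u$ fixes the exponent of $u_m$. These $s-1$ exponents are positive and have sum at most $2b$, so there are at most $\binom{2b}{s-1}$ such monomials.

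In (4), the sets of size $k$ therefore contribute at most $\binom Nk\binom{2b}{k-1}\le\binom Nk(2b)^{k-1}/(k-1)!$. The smaller sets contribute $O(b^{k-2})$, and the larger sets contribute nothing. ∎

## 4. From border membership to a single pencil

**Lemma 4.1.** Suppose $F_n\in\overline{D_m}$. For each $b\ge1$ there is a pencil $A$ with $\det A\ne0$ and

$$
\rho_b(f)\le\rho_b(\det A),\qquad \sigma_b(A)\le\sigma_b(A^*).
$$

*Proof.* **The first minor.** All coefficients of degree above $m$ vanish on $D_m$, hence at $F_n$. So $f\in P_m$.

Choose $r=\rho_b(f)$ of the products (2) for $f$ that are independent modulo $f$. For $g\in P_m$, let $p_1(g),\dots,p_r(g)$ be the products with the same indices. They lie in $P_L$, where $L=a+bm$. Consider the list

$$
p_1(g),\dots,p_r(g),\qquad x^\gamma g\quad(|\gamma|\le L).
$$

Its coefficients are polynomials in the coefficients of $g$, and it is linearly independent when $g=f$. So some maximal minor $\Phi(g)$ of its coefficient matrix satisfies $\Phi(f)\ne0$.

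Whenever $\Phi(g)\ne0$, the list is independent, and in particular $g\neq0$. The $x^\gamma g$ span a space containing every multiple of $g$ in $P_L$. Hence $p_1(g),\dots,p_r(g)$ are independent modulo $g$, and $\rho_b(g)\ge\rho_b(f)$.

The polynomial function $G\mapsto\Phi(G|_{x_n=1})$ is nonzero at $F_n$, so it does not vanish identically on $D_m$. Setting $x_n=1$ in a pencil gives a pencil in $x$. Thus $A\mapsto\Phi(\det A)$ is a nonzero polynomial on the vector space of pencils.

**The second minor.** The coefficient matrix of the generators (3) depends linearly on $A$ and has rank $\dim R_b(A)$. Choose a minor $\Psi(A)$ of order $\dim R_b(A^*)$ with $\Psi(A^*)\ne0$. Whenever $\Psi(A)\ne0$, we have $\dim R_b(A)\ge\dim R_b(A^*)$, that is, $\sigma_b(A)\le\sigma_b(A^*)$.

The product $\Phi(\det A)\,\Psi(A)$ is a nonzero polynomial on the space of pencils. Take any $A$ at which it does not vanish. ∎

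## 5. Why the power sum has many independent products

**Lemma 5.1.** $\rho_b(f)\ge n(kb)^{k-1}/(k-1)!$.

*Proof.* Put $t=k(b+k)$, and consider the monomials $x^\gamma$ with $t\le|\gamma|\le t+k$.

Each is a scalar multiple of a product (2). Indeed, $\partial_if=nx_i^k$, and

$$
\sum_{i=1}^k\lfloor\gamma_i/k\rfloor\ge |\gamma|/k-k\ge b .
$$

So we can remove $b$ factors of the form $x_i^k$ from $x^\gamma$. What remains has degree at most $t+k-bk=a$.

These monomials are independent modulo $f$. Since $f$ has degree $n$ and a nonzero constant term, the highest and lowest degrees in a nonzero multiple of $f$ differ by at least $n$. The degrees of our monomials differ by at most $k=n-1$.

Finally, each of the $n$ degrees contains at least $\binom{t+k-1}{k-1}\ge(kb)^{k-1}/(k-1)!$ monomials. ∎

## 6. Comparing the two counts

*Proof of Theorems 1.1 and 1.2.* Suppose $F_n\in\overline{D_m}$. Lemmas 3.1, 3.2, 4.1 and 5.1 give the chain (1) for every $b\ge1$. The pencil $A$ may depend on $b$, but the two ends of the chain do not involve it. Divide by $b^{k-1}/(k-1)!$ and let $b\to\infty$ to obtain

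$$
n\,k^{k-1}\le2^{k-1}\binom Nk .
\tag{5}
$$

Since $n>k$ and $\binom Nk\le N^k/k!\le(eN/k)^k$, this gives $k^k\le(2eN/k)^k$. Therefore

$$
N\ge\frac{k^2}{2e}=\frac{(n-1)^2}{2e}.
$$

Taking $N=2m-1$ proves Theorem 1.1, and taking $N=m$ proves Theorem 1.2. ∎

Corollary 1.3 follows because $D_m\subseteq\overline{D_m}$.

## 7. What the proof needs, and what it avoids

Sections 2–6 cite no outside result. The table sets each step beside the corresponding step of the short proof [3].

| Step | Proof in [3] | This proof |
|---|---|---|
| Power sum | Solve a polynomial system and show that every solution is simple | Count monomials in $n$ consecutive degrees |
| Passage to $u,v$ | Lift the solutions, normalize the kernel vectors, remove a redundant equation, and prove that the lifts are isolated | Substitute $Z\mapsto\operatorname{adj}A$ |
| Upper bound | Cite multihomogeneous Bézout, in the form that allows positive-dimensional components, and extract a coefficient | Count monomials for one pencil |
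| Border | Use the implicit function theorem and the agreement of Zariski and Euclidean closures | Multiply two nonzero minors |
| Symmetric model | Set up a second system and compute a second Bézout number | Use the same lemmas with $u=v$ |

**Other degrees and fields.** The degree of $f$ matters only in Lemma 5.1. For $x_1^d+\cdots+x_n^d$ with $d\ge2$, take $a=(d-1)(k+1)$ and use the $d$ consecutive degrees starting at $t=(d-1)(b+k)$. The result is $N\ge(n-1)(d-1)/(2e)$. The proof works over any infinite field in which $d\ne0$, with distinct field elements in place of the integers $j$ in $\ell_j$. These extensions also follow from [5], by intersection theory.

**Limits.** The constants $1/(4e)$ and $1/(2e)$ are not improved, because (5) is the inequality that the Bézout count already gives. We do not reprove the bound of [1] on conormal multidegrees, which our argument does not need.

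**Open question.** Can products of higher derivatives, used in place of (2), give a better constant?
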